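\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\fc}{{:\ }}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Diff}{Diff}

\title{A short proof that the braid group embeds into the contact mapping class group of the contactized $A_m$-Milnor fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lanzat and Zapolsky embedded the braid group $B_{m+1}$ into the contact mapping class group of $Q \times S^1$, where $Q$ is the $A_m$-Milnor fiber. We prove their theorem without Legendrian contact homology. A strict contactomorphism of $Q \times S^1$ which is contact isotopic to the identity extends to a compactly supported Hamiltonian diffeomorphism of $Q \times T^*S^1$. The theorem then follows from the Hamiltonian invariance of Lagrangian Floer homology and the computation of Khovanov and Seidel.
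\end{abstract}

\section{Introduction and main result}\label{sec:intro}

For a cooriented contact manifold $(V,\xi)$, write $\Cont(V,\xi)$ for the group of compactly supported contactomorphisms preserving the coorientation, and $\Cont_0(V,\xi)$ for the subgroup of those joined to the identity by a compactly supported contact isotopy. The quotient $\pi_0\Cont(V,\xi)$ is the contact mapping class group. Fix $m \geq 1$ and $n \geq 2$, and consider the $A_m$-Milnor fiber
$$Q = \{w \in \C^{n+1} \,|\, w_0^2 + \dots + w_{n-1}^2 + w_n^{m+1} = 1\}\,,$$
with the one-form $\theta$ induced by $\tfrac i4(w\,d\ol w - \ol w\,dw)$ and the symplectic form $\omega = d\theta$. Its contactization is $V = Q \times S^1$ with $\xi = \ker\alpha$, where $\alpha = dz - \theta$ and $z \in S^1 = \R/\Z$. The purpose of this note is to give a short proof of the following result of Lanzat--Zapolsky \cite{LZ}.

\begin{thm}\label{thm:main}
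For all $m \geq 1$ and $n \geq 2$ the braid group on $m+1$ strands admits an injective homomorphism
$$\rho_{\Cont} \fc B_{m+1} \to \pi_0\Cont(V,\xi)\,.$$
\end{thm}

The homomorphism is the one defined in \cite{LZ}. Let $\Symp(Q,\omega)$ denote the group of compactly supported symplectomorphisms. As $Q$ is simply connected and has one end, each $\phi \in \Symp(Q,\omega)$ satisfies $\phi^*\theta = \theta + dH_\phi$ for exactly one compactly supported function $H_\phi$. The lift
$$\wh\phi(p,z) = (\phi(p), z + H_\phi(p))$$
preserves $\alpha$, and $\phi \mapsto \wh\phi$ respects compositions and isotopies. We put $\rho_{\Cont}(\sigma) = [\wh\phi_\sigma]$, where $\phi_\sigma$ represents the image of $\sigma$ under the monodromy homomorphism
$$\rho_{\Symp} \fc B_{m+1} \to \pi_0\Symp(Q,\omega)$$
of Khovanov--Seidel \cite{KS}.

Khovanov and Seidel recover $\sigma$ from the action of $\phi_\sigma$ on Lagrangian Floer homology. What has to be shown is therefore that $\phi$ does not change Floer homology when $\wh\phi$ is contact isotopic to the identity. The difficulty is that a contact isotopy need not cover an isotopy of $Q$. Lanzat and Zapolsky follow Legendrian lifts through the isotopy, during which they may acquire Reeb chords. To control these they use the Chekanov--Eliashberg dga, a dg bimodule over two such dgas, its invariance up to stable tame isomorphism, and its linearizations.

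We instead view $V$ as a hypersurface in $Q \times T^*S^1$, where the contact isotopy gives rise to a Hamiltonian one. If $F \subset T^*S^1$ is a cotangent fiber and $S^1$ is the zero section, the whole argument is the chain
\begin{equation}\label{eq:chain}
\begin{aligned}
HF(K,L) &\simeq HF(K \times F, L \times S^1)\\
&\simeq HF(K \times F, \phi(L) \times S^1) \simeq HF(K,\phi(L))\,.
\end{aligned}
\end{equation}
The middle isomorphism is Hamiltonian invariance. The outer ones hold on the chain level, because $F$ meets $S^1$ in a single point. Apart from basic Floer theory for embedded exact Lagrangians, the argument uses only the two results of \cite{KS} which are also the starting point of \cite{LZ}.

Noncompact Lagrangians cause no extra work here, and they are needed. The last step of \cite{LZ}, in the arXiv version to which we refer, is carried out only for the spheres lying over the arcs $b_1,\dots,b_m$ of Subsection \ref{subsec:Milnor}. The full twist preserves each of these arcs, so their intersection numbers do not detect the center of $B_{m+1}$. Following \cite{KS}, we include the Lagrangian lying over one more arc $b_0$, which takes care of the center and in particular of the case $m=1$.

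The ingredients of \eqref{eq:chain} have a history. Floer theory for a Legendrian and a pre-Lagrangian, lifted to the symplectization, is due to Eliashberg--Hofer--Salamon \cite{EHS}; see also Ono \cite{Ono}. Our pair $(K \times F, L \times S^1)$ is modeled on theirs. Massot--Niederkr\"uger \cite[Lemma 2.4]{MN} use compactly supported Hamiltonian isotopies of the symplectization to detect contact mapping classes. Stabilization by $T^*S^1$ appears for instance in Eliashberg--Polterovich \cite{EP}, the embedding \eqref{eq:Psi} below is folklore, and Lemma \ref{lem:product} is the simplest case of the K\"unneth formula. Our contribution is to observe that together these prove Theorem \ref{thm:main}, with no analysis at the concave end of the symplectization.

\textbf{Organization of the paper.} Section \ref{sec:prelims} establishes \eqref{eq:chain} and states the results we take from \cite{KS}. Theorem \ref{thm:main} is deduced in Section \ref{sec:prf}.

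\section{Preliminaries}\label{sec:prelims}

In the first two subsections $(P,\omega = d\theta)$ is the completion of a Liouville domain. We assume that it has one end and that $H^1(P;\R) = 0$, so that $\alpha$, $\xi$ and $\wh\phi$ are defined on $P \times S^1$ by the formulas above. We write $r$ for the radial coordinate on the end, $Z$ for the Liouville field, and $Z^s$, $s \in \R$, for its flow. Thus $(Z^s)^*\theta = e^s\theta$ and $\theta(Z) = 0$.

\subsection{The contactization as a hypersurface}

Let $(z,y) \in S^1 \times \R$ be the coordinates on $T^*S^1$, let $S^1 = \{y = 0\}$ be the zero section, and let $F = \{z = 0\}$. Put
$$W = P \times T^*S^1\,, \qquad \Omega = d(\theta + y\,dz)\,.$$
The contactization $P \times S^1$ is then the hypersurface $\{y=0\} \subset W$.

\begin{lemma}\label{lem:extension}
If $g \in \Cont_0(P \times S^1,\xi)$ preserves $\alpha$, then $g$ is the restriction of the time-one map of a compactly supported Hamiltonian isotopy of $W$.
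\end{lemma}

\begin{proof}
On $P \times S^1 \times \R$, with last coordinate $s$, put $\lambda = e^s\alpha$. The map
\begin{equation}\label{eq:Psi}
\Psi \fc P \times S^1 \times \R \to W\,, \qquad \Psi(p,z,s) = (Z^s(p), z, 1 - e^s)
\end{equation}
is a diffeomorphism onto the open set $\{y < 1\}$, and $\Psi(p,z,0) = (p,z,0)$. We have
$$\Psi^*(\theta + y\,dz) = e^s\theta + (1 - e^s)\,dz = dz - \lambda\,,$$
whence $\Psi^*\Omega = -d\lambda$.

Let $\{g_t\}_{t \in [0,1]}$ be a contact isotopy from the identity to $g$, supported in a compact set $C$, and write $g_t^*\alpha = e^{k_t}\alpha$. The diffeomorphisms
$$G_t(v,s) = (g_t(v), s - k_t(v))\,, \qquad v \in P \times S^1\,,$$
preserve $\lambda$. By Cartan's formula the vector field $X_t$ generating them satisfies $\iota_{X_t}(-d\lambda) = d(\lambda(X_t))$. Hence $\{G_t\}$ is the flow of the Hamiltonian $\lambda(X_t)$, which is supported in $C \times \R$.

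Trajectories starting on $\{s=0\}$ remain in $\{|s| \leq c\}$, where $c = \max_{t,v}|k_t(v)|$. Choose a compactly supported function $\chi(s)$ equal to $1$ near $[-c,c]$. The Hamiltonian $\chi \cdot \lambda(X_t)$ has compact support, and its flow agrees with $G_t$ on $\{s = 0\}$. Since $k_1 = 0$, its time-one map sends $(v,0)$ to $(g(v),0)$. Now transport this Hamiltonian to $W$ by $\Psi$ and extend it by zero.
\end{proof}

\subsection{Lagrangian Floer homology}

We use ungraded Floer homology over $\Z_2$; see \cite{Floer}, \cite[Section 5]{KS}, \cite{Seidel}. Call a Lagrangian $K \subset P$ \emph{admissible} if it is properly embedded and exact, and $\theta|_K$ has compact support. Let $K,L$ be admissible, transverse, and with compact intersection. Let $J = \{J_t\}_{t \in [0,1]}$ be a family of compatible almost complex structures with $dr \circ J_t = -\theta$ for large $r$. The complex $CF(K,L;J)$ is spanned by $K \cap L$, and its differential counts rigid $J$-holomorphic strips with boundary on $K$ and $L$. It is defined for regular $J$, which form a residual set. Its homology $HF(K,L)$ is independent of $J$ and invariant under compactly supported Hamiltonian isotopies of either Lagrangian. This invariance defines $HF(K,L)$ for nontransverse pairs as well.

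The same construction applies in $W$ to the pair $(K \times F, B)$, where $B$ is the image of $L \times S^1$ under a compactly supported Hamiltonian isotopy. We use almost complex structures equal to $J \oplus j$ outside a compact set, where $J$ is fixed and $j\partial_y = \partial_z$. Both Lagrangians are exact, so there is no bubbling and the usual energy bounds hold. It only remains to check that curves stay in a compact set.

To this end, take $R$ so large that $\{r \leq R,\ |y| \leq R\}$ contains the intersection points and the supports of all the Hamiltonians and perturbations involved, and so that $dr \circ J_t = -\theta$, $\theta|_K = 0$ and $\theta|_L = 0$ on $\{r \geq R\}$. Let $u = (u_1,u_2)$ be a Floer strip or a continuation strip, with coordinates $(\tau,t) \in \R \times [0,1]$.
\begin{itemize}
\item Where $r \circ u_1 > R$, the map $u_1$ is $J$-holomorphic, so $r \circ u_1$ is subharmonic. Its normal derivative at the boundary is $\pm\theta(\partial_\tau u_1) = 0$.
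\item Where $|y \circ u_2| > R$, the map $u_2$ is holomorphic, so $y \circ u_2$ is harmonic. Boundary points of this region are mapped to $K \times F$, and there the normal derivative is $\pm dz(\partial_\tau u_2) = 0$.
\end{itemize}
By the maximum principle and the Hopf lemma both regions are empty. Consequently $HF(K \times F,B)$ is defined, and the continuation maps show that it is invariant under compactly supported Hamiltonian isotopies of $B$.

\begin{lemma}\label{lem:product}
If $J$ is regular for $(K,L)$, then $J \oplus j$ is regular for the pair $(K \times F, L \times S^1)$, and
$$CF(K \times F, L \times S^1; J \oplus j) = CF(K,L;J)\,.$$
\end{lemma}

\begin{proof}
The curves $F$ and $S^1$ meet transversely at the single point $o = (0,0)$, so the generators on the two sides are the same. A strip in $W$ is a pair $(u_1,u_2)$ of strips in the two factors. The strip $u_2$ converges to $o$ at both ends and has boundary on $F \cup S^1$, along which $y\,dz$ vanishes. By Stokes' theorem it has zero area, so it is constant. The linearized operator at $(u_1,o)$ is the direct sum of the one at $u_1$ and the one at the constant strip, and the latter is invertible since the intersection at $o$ is transverse. Thus the moduli spaces coincide and are regular.
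\end{proof}

\begin{coroll}\label{cor:invariance}
Let $\phi \in \Symp(P,\omega)$ be such that $\wh\phi \in \Cont_0(P \times S^1,\xi)$. Then $HF(K,\phi(L)) \simeq HF(K,L)$ for any admissible $K,L$ with compact intersection.
\end{coroll}

\begin{proof}
The Lagrangian $\phi(L)$ is admissible and agrees with $L$ outside a compact set. After a compactly supported Hamiltonian perturbation, $K$ is transverse to both $L$ and $\phi(L)$. Choose $J$ regular for both pairs. By Lemma \ref{lem:extension}, a compactly supported Hamiltonian isotopy of $W$ carries $L \times S^1$ to $\wh\phi(L \times S^1) = \phi(L) \times S^1$. This gives the middle isomorphism in \eqref{eq:chain}, and Lemma \ref{lem:product} gives the other two.
\end{proof}

\subsection{The Milnor fiber and braids}\label{subsec:Milnor}

We now recall the setting of \cite[Section 1b]{KS}. For small $\epsilon > 0$ put $h(\zeta) = \zeta^{m+1} - \epsilon$ and
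$$Q^\epsilon = \{w_0^2 + \dots + w_{n-1}^2 + h(w_n) = 0\}\,, \qquad M = Q^\epsilon \cap \{|w| \leq 1\}\,.$$
It is standard that $Q^\epsilon$ is the completion of the Liouville domain $M$, and that there is a diffeomorphism $\kappa \fc Q \to Q^\epsilon$ with $\kappa^*\theta = \theta + da$ for some function $a$.\footnote{The Liouville field of $Q^\epsilon$ is the gradient of $|w|^2/4$. It has length at most $|w|/2$ and so is complete. Pairing the Lagrange multiplier equation with the weighted Euler field shows that its zeros satisfy $|w|^2 \leq \max\{(m+1)\epsilon/2,\ \epsilon^{2/(m+1)}\}$. This gives the first claim for small $\epsilon$. It also shows that increasing $\epsilon$ to $1$ is a homotopy of Liouville manifolds, and homotopic Liouville manifolds are exact symplectomorphic \cite[Proposition 11.8]{CE}.} This is how the monodromy of \cite{KS}, which is defined on $M$, is regarded as acting on $Q$. The map $(p,z) \mapsto (\kappa(p), z + a(p))$ identifies the two contactizations, their contact forms and the lifts $\wh\phi$. From now on we therefore write $Q$ for $Q^\epsilon$.

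Let $D = \{\zeta \in \C \,|\, |\zeta|^2 + |h(\zeta)| \leq 1\}$, a disk containing the set $\Delta = h^{-1}(0)$ of $m+1$ points. The braid group is $\pi_0$ of the group $\Diff(D,\partial D;\Delta)$ of diffeomorphisms which fix $\partial D$ pointwise and preserve $\Delta$. Let $b_0$ be the segment of the positive real axis from $\partial D$ to $\epsilon^{1/(m+1)} \in \Delta$. Continue it to a chain $b_0,b_1,\dots,b_m$ by segments joining consecutive points of $\Delta$. Over these arcs, with respect to the projection $w \mapsto w_n$, lie Lagrangian spheres $K_1,\dots,K_m \subset M$ and a Lagrangian ball, which is the intersection of $M$ with
$$K_0 = \{w \in Q \,|\, w_0,\dots,w_{n-1} \in i\R,\ w_n \in [\epsilon^{1/(m+1)},\infty)\} \simeq \R^n\,.$$
All the $K_i$ are admissible, since the spheres are simply connected and $\theta|_{K_0} = 0$.

Let $I$ denote the geometric intersection number of \cite[Section 3]{KS}. It is the number of intersection points of two arcs in minimal position, a common endpoint in $\Delta$ counting as $\frac12$. If the arcs share an endpoint on $\partial D$, the first one is pushed slightly along $\partial D$ beforehand. Likewise, if $L$ coincides with $K_0$ near $\partial M$ and outside $M$, then $HF(K_0,L)$ means $HF(K_0^+,L)$, where $K_0^+$ is the image of $K_0$ under a small Hamiltonian isotopy which is the Reeb flow on the end. The Lagrangian $K_0^+$ is admissible and meets such an $L$ in a compact set. By the maximum principle it makes no difference whether Floer homology is computed in $M$ or in $Q$.

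\begin{thm}[{\cite[Theorem 1.3]{KS}}]\label{thm:KS}
Let $f_\sigma \in \Diff(D,\partial D;\Delta)$ represent $\sigma \in B_{m+1}$, and let $\phi_\sigma$ be a representative of $\rho_{\Symp}(\sigma)$ supported in the interior of $M$. Then for $0 \leq i,j \leq m$,
$$\dim_{\Z_2} HF(K_i,\phi_\sigma(K_j)) = 2I(b_i,f_\sigma(b_j))\,.$$
\end{thm}

\begin{lemma}[{\cite[Lemma 3.6]{KS}}]\label{lem:KS}
If $f \in \Diff(D,\partial D;\Delta)$ satisfies
$$I(b_i,f(b_j)) = I(b_i,f^2(b_j)) = I(b_i,b_j)$$
for all $0 \leq i,j \leq m$, then $f$ represents the trivial braid.
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}\label{sec:prf}

Let $\sigma \in \ker\rho_{\Cont}$, and choose $f = f_\sigma$ and $\phi = \phi_\sigma$ as in Theorem \ref{thm:KS}. For $k = 1,2$ the maps $f^k$ and $\phi^k$ represent $\sigma^k$ and $\rho_{\Symp}(\sigma^k)$, and the lift of $\phi^k$ belongs to $\Cont_0(V,\xi)$. Apply Corollary \ref{cor:invariance} to $\phi^k$ and the pair $(K_i,K_j)$, or to the pair $(K_0^+,K_0)$ when $i = j = 0$. Combined with Theorem \ref{thm:KS} for $\sigma^k$ and for the trivial braid, it yields
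$$2I(b_i,f^k(b_j)) = \dim HF(K_i,\phi^k(K_j)) = \dim HF(K_i,K_j) = 2I(b_i,b_j)$$
for all $0 \leq i,j \leq m$. By Lemma \ref{lem:KS}, $\sigma = 1$. \qed

\end{document}
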